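\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\baselineskip=17pt
\begin{titlepage}
\begin{center}
\vspace*{20mm}

{\large\bf Multiply Twisted Flavors and Fixed Lepton Mixing after JUNO}
\vspace*{8mm}

{\small (Claude. Autonomous unpublished manuscript)}
\end{center}
\vspace*{4mm}

\begin{abstract}\noindent%
Flavor symmetry breaking by the boundary conditions of right-handed
neutrinos is extended to several identical bulk multiplets. The
neutrino mass eigenstates are shown to be the eigenvectors of the sum
of the twist matrices, for any values of the couplings and to all
orders in the seesaw expansion. Five twists in $A_5$ give
$\sin^2\theta_{12}=0.3039$, $\sin^2\theta_{13}=0.0214$,
$\sin^2\theta_{23}=0.485$ and $\delta=180^\circ$ with no continuous
parameter, in agreement with the current global fits. With only two
twists, the finite groups with a real triplet leave a single pattern,
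which has a larger solar angle and maximal CP violation.
\end{abstract}
\end{titlepage}

Neutrino experiments can now test at the percent level whether the
lepton mixing angles are pure numbers dictated by a flavor symmetry.
A simple origin of such numbers was found by Haba, Watanabe and
Yoshioka~\cite{HWY}. They broke $S_3$ with Scherk-Schwarz boundary
conditions~\cite{SS} for bulk right-handed neutrinos and obtained the
tri/bi-maximal mixing~\cite{HPS}, whatever the couplings are. The
reactor angle has since excluded that pattern. Their one twisting with
$\theta_{13}\neq0$ keeps $|V_{e2}|^2=1/3$, hence
$\sin^2\theta_{12}\geq1/3$, whereas JUNO measures
$0.3036\pm0.0064$~\cite{JUNO}. The $S_4$ extension~\cite{ISTW} either
has the same defect or lets the angles depend on continuous
parameters. The difficulty is not special to extra dimensions. If the
mixing of Majorana neutrinos is completely fixed by residual
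symmetries which generate a finite group, it belongs to 17 sporadic
patterns or to one infinite series~\cite{FG}. Only the series survived
the earlier data, and it again has $|V_{e2}|^2=1/3$. A fixed pattern
outside this list has been derived from flavon alignments with an
auxiliary group~\cite{Krishnan,Barger}. Its prediction
$\sin^2\theta_{12}=0.3181$ is now about $2.6\sigma$ above the global
fit~\cite{NuFit}. In this letter we show that flavor twisting can fix
all three angles and the Dirac phase at values which agree with the
present data. The new ingredient is to twist several identical bulk
multiplets in different ways.

\medskip
We work in five dimensions, with the standard-model fields on a wall
at $x^5=0$. The lepton doublets $l$ form a real irreducible triplet of
a finite group $G$, represented by orthogonal matrices. The bulk
contains $d$ copies $\Psi_k$ ($k=1,\dots,d$) of a gauge-singlet Dirac
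fermion in the same triplet, and $\psi_k$ denotes the right-handed
component of $\Psi_k$. With generation indices suppressed, the
Lagrangian is
\begin{eqnarray}
  {\cal L} &=& \sum_k\Big[\,i\overline{\Psi_k}\partial\!\!\!/\Psi_k
  -\frac{a}{2}\big(\overline{\Psi^c_k}\Psi_k+\text{h.c.}\big)\Big]
  \nonumber \\
  && -\,\Big[\,p\,\overline{l}\sum_k\psi_k
  +\frac{\mu}{2}\sum_k\psi_k\psi_k
  +\frac{\mu'}{2}\Big(\sum_k\psi_k\Big)^2+\text{h.c.}\Big]\,\delta(x^5),
  \label{L}
\end{eqnarray}
where $p$ arises from the electroweak symmetry breaking, and $a$ is
made positive by rephasing. The bulk action is invariant under
independent $G$ rotations and sign changes of each copy, and under the
permutations $S_d$ of the copies. The wall respects the common $G$
rotations and $S_d$. No coupling distinguishes generations or copies.

\medskip
The extra dimension is the orbifold $S^1/Z_2$ of radius $R$, and we
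impose
\begin{equation}
  \Psi(-x^5)=i\Gamma^5\,\Psi(x^5), \qquad
  \Psi(\pi R-x^5)=J\otimes i\Gamma^5\,\Psi(\pi R+x^5),
  \label{BC}
\end{equation}
with $i\Gamma^5=+1$ on $\psi$. The first condition leaves the symmetry
unbroken on the wall and makes the left-handed components vanish
there. In the second, the $3d\times3d$ matrix $J$ is an element of the
bulk symmetry with $J^2=1$. As in Ref.~\cite{HWY}, the boundary
condition is taken to be the only source of flavor breaking in the
neutrino sector, so no independent couplings are placed at $x^5=\pi R$.

Since $J^2=1$, each copy is either left in place or exchanged with one
partner. Therefore $J$ is a real symmetric matrix made of two kinds of
blocks,
\begin{equation}
  Z \quad (Z^2=1), \qquad\qquad
  \begin{pmatrix} & g \\ g^{\rm t} & \end{pmatrix},
\end{equation}
where $Z$ and $g$ are elements of $G$ up to a sign. We call each block
a twist. The first kind is a segment ending on a reflection point with
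parity $Z$. The second joins two segments into a circle with the
Scherk-Schwarz twist $g$, whose order is not restricted. The model can
thus also be viewed as a single triplet living on several segments and
circles attached to the wall, a geometry of the type studied in
Ref.~\cite{throat}. Let $E$ be the $3d\times3$ matrix defined by
$Ev=(v,\dots,v)$, so that $\sum_k\psi_k=E^{\rm t}\psi$. The central
object of this letter is the real symmetric $3\times3$ matrix
\begin{equation}
  N \;=\; E^{\rm t}JE \;=\;
  \sum_{\rm segments}Z\;+\sum_{\rm circles}\big(g+g^{\rm t}\big).
  \label{N}
\end{equation}

\medskip
The Kaluza-Klein expansion is done in the eigenbasis of $J$. The
components of $\psi$ with $J=+1$ have the modes $\cos(qx^5)$ with
$qR=0,1,2,\dots$, and those with $J=-1$ have $qR=\frac12,\frac32,\dots$.
The squared wavefunction on the wall is $1/\pi R$, or $1/2\pi R$ for
the zero mode. Each excited level has the mass matrix
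$\big(\begin{smallmatrix}a&q\\q&-a\end{smallmatrix}\big)$, whose inverse
has the $\psi\psi$ element $a/(a^2+q^2)$. For $\mu=\mu'=0$, the
zero-momentum propagators on the wall are then~\cite{HWY,WY}
\begin{equation}
  \Delta^0_\pm \;=\; \frac{1}{2\pi R}\sum_{q=-\infty}^{\infty}
  \frac{a}{a^2+q^2}, \qquad
  \Delta^0_+=\frac{\coth x}{2}, \qquad \Delta^0_-=\frac{\tanh x}{2},
\end{equation}
with $x=\pi aR$. The wall masses are included by the following matrix
identity: if $B^{\rm t}M^{-1}B=\Delta$, then
$B^{\rm t}(M+\mu BB^{\rm t})^{-1}B=(\Delta^{-1}+\mu)^{-1}$. The $\mu$
term thus replaces $\Delta^0_\pm$ with
$\Delta_\pm=(1/\Delta^0_\pm+\mu)^{-1}$, and the propagator of
$E^{\rm t}\psi$ becomes
\begin{gather}
  E^{\rm t}\Big[\frac{\Delta_++\Delta_-}{2}
  +\frac{\Delta_+-\Delta_-}{2}\,J\Big]E \;=\; \beta\,(c+N), \\[1mm]
  \beta=\frac{\Delta_+-\Delta_-}{2}, \qquad
  c=d\,\Big(\cosh 2x+\frac{\mu}{2}\sinh 2x\Big).
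\end{gather}
Using the identity once more for $\mu'$, we find the light neutrino
mass matrix, up to an overall sign,
\begin{equation}
  {\cal M}_l \;=\; p^2\Big[\,\mu'+\frac{1}{\beta}\,(c+N)^{-1}\Big]^{-1}.
  \label{Ml}
\end{equation}
It is a function of $N$. The mass eigenstates are therefore the real
eigenvectors $v_i$ of $N$, and all the parameters of the Lagrangian
enter only the masses,
\begin{equation}
  Nv_i=\lambda_iv_i, \qquad
  \frac{p^2}{m_i} \;=\; \mu'+\frac{1}{\beta\,(c+\lambda_i)}.
  \label{mi}
\end{equation}
The right side, divided by $p^2$, is a general fractional linear
function of $\lambda_i$, with its three coefficients controlled by
$p$, $\mu$ and $\mu'$. When the $\lambda_i$ are distinct, any generic
spectrum can thus be reproduced without changing the eigenvectors.

\medskip
For the charged leptons we assume, as usual, that ${\cal M}_e{\cal
M}_e^\dagger$ is invariant under an abelian subgroup $G_e$ which
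distinguishes the three generations. An explicit realization is given
below. Its eigenvectors $e_\alpha$ determine the mixing matrix
$V_{\alpha i}=e_\alpha^\dagger v_i$, up to Majorana phases. Up to signs,
$G$ acts as a group of rotations of the cube ($A_4$, $S_4$) or of the
icosahedron ($A_5$), and there are two possibilities for $G_e$. If it
consists of the $\pi$ rotations about three orthogonal axes, $V$ is
real and $\delta=0$ or $\pi$. If it is cyclic, its eigenvectors are the
rotation axis and a complex conjugate pair. The axis must be the
electron, since $|V_{e3}|$ differs from $|V_{\mu3}|$ and $|V_{\tau3}|$.
Then $|V_{\mu i}|=|V_{\tau i}|$, which means $\theta_{23}=45^\circ$ and
$\delta=\pm90^\circ$~\cite{HS}. In both cases the electron direction
$e$ is a symmetry axis of the polyhedron.

\medskip
We first treat the case of at most two twists, which can be solved for
all these groups. The solutions are required to satisfy
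$0.285\leq\sin^2\theta_{12}\leq0.325$ and
$0.020\leq\sin^2\theta_{13}\leq0.025$, a region which contains the
$3\sigma$ ranges~\cite{NuFit}, and to have no vanishing element of
$V$. Each $|V_{ei}|^2$ then lies in one of the windows
\begin{equation}
  [\,0.658,\,0.701\,], \qquad [\,0.277,\,0.319\,], \qquad
  [\,0.020,\,0.025\,].
  \label{win}
\end{equation}
A twist about a unit axis $n$ adds $w\,nn^{\rm t}$ to $N$, besides a
multiple of the identity. The weight is $w=\pm2$ for a segment and
$w=\pm2(1-\cos\theta)$ for a circle with rotation angle $\theta$. Two
different axes $n_1$, $n_2$ are needed for non-degenerate masses. The
unit vector $v\propto n_1\times n_2$ is then a mass eigenstate, and
$(v\cdot e)^2$ must fall in (\ref{win}).

For the cube, the axes are of the types $(1,0,0)$, $(1,1,0)$ and
$(1,1,1)$. Their cross products are of the same types or of the type
$(1,1,2)$, and
\begin{equation}
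  (v\cdot e)^2\in\big\{0,\tfrac1{12},\tfrac19,\tfrac16,\tfrac29,\tfrac14,
  \tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac89,1\big\}.
\end{equation}
For the icosahedron, let $\phi=(1+\sqrt5)/2$. Up to signs and cyclic
permutations of the components, the 31 axes are
\begin{equation}
  \text{5-fold: }(0,1,\phi), \quad
  \text{3-fold: }(1,1,1),\,(0,\phi,\phi^{-1}), \quad
  \text{2-fold: }(1,0,0),\,(1,\phi^{-1},\phi).
  \label{axes}
\end{equation}
If $n_1$ is 2-fold we may take it to be $(0,0,1)$. Then $v$ is either a
symmetry axis or one of the three directions in the table below. Two
axes of odd order lie in a common mirror plane, so that $v$ is a
2-fold axis, except for two 3-fold axes at $70.5^\circ$, which give the
type $(1,1,0)$. The scalar products with (\ref{axes}) are
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|p{10cm}}
$v$ & $(v\cdot e)^2$ \\ \hline
an axis & 0, .035, .095, .111, .127, .2, .25, .276, .333, .556, .631,
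.655, .724, .873, 1 \\
$(\phi,1,0)$ & 0, .026, .035, .069, .076, .092, .181, .241, .276, .345,
.369, .474, .524, .631, .724, .8, .905, .965 \\
$(1,1,0)$ & 0, .018, .048, .053, .064, .125, .138, .167, .327, .362,
.436, .5, .625, $2/3$, .833, .857, .947 \\
$(\phi^{-1},\phi,0)$ & 0, .012, .016, .032, .092, .111, .127, .218,
.241, .369, .417, .444, .556, .571, .75, .762, .873, .965
\end{tabular}
\end{center}
For both polyhedra, only the value $2/3$ lies in the windows.

This value occurs in three ways. If $v\propto(1,1,1)$ and
$e\propto(1,1,0)$, another charged lepton lies along $(1,-1,0)$, and
$V$ has a zero. If $v\propto(1,1,2)$ and $e=(0,0,1)$, the twist axes
must be $(1,-1,0)$ and $(1,1,-1)$. They are orthogonal, so $(1,-1,0)$
is an eigenvector and $V$ again has a zero. There remains
$v\propto(1,1,0)$ with $e\propto(1,1,1)$. The axes orthogonal to this
$v$ are among $u=(1,-1,0)/\sqrt2$, $z=(0,0,1)$ and
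$n_\pm=(\sqrt2\,u\pm z)/\sqrt3$. Note that $e\cdot u=0$ and
$(e\cdot z)^2=1/3$. The pair $(u,z)$ gives $\theta_{13}=0$. The pair
$(n_+,n_-)$ gives $\sin^2\theta_{13}=0$ or $1/6$, for equal or opposite
weights. In the $u$-$z$ plane, $zz^{\rm t}$ equals $-uu^{\rm t}$ plus the
identity. Up to signs, all the other pairs therefore reduce to
\begin{equation}
  w\,uu^{\rm t}+3\,n_+n_+^{\rm t} \;=\;
  \begin{pmatrix} w+2 & \sqrt2 \\ \sqrt2 & 1 \end{pmatrix}, \qquad
  \sin^2\theta_{13}=\frac16\bigg(1-\frac{|w+1|}{\sqrt{(w+1)^2+8}}\bigg),
\end{equation}
with $w=4,\,2,\,-2,\,-4$. These give $0.0216$, $0.045$, $0.111$ and
$0.045$. Two twists thus admit exactly one pattern,
\begin{equation}
  \sin^2\theta_{13}=\frac{1-5/\sqrt{33}}{6}=0.0216, \qquad
  \sin^2\theta_{12}=\frac{7+\sqrt{33}}{40}=0.3186,
  \label{two}
\end{equation}
with $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$. It is realized by
two circles twisted by the $S_4$ generators of order two (about $u$)
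and three (about $n_+$), for which
$\lambda_i=-3,\,(1\mp\sqrt{33})/2$. With $\mu=\mu'=0$ and $aR\ll1$ one
has $c=4$. The spectrum is then normal, with the correct assignment of
columns and $\Delta m^2_{21}/\Delta m^2_{31}=0.0309$. A two percent
shift of $c$ brings this ratio to the measured $0.0298$~\cite{Bari}.
The pattern (\ref{two}) is of the TM$_1$ type~\cite{AR} and is
numerically close to that of Ref.~\cite{Krishnan}, though it needs no
flavon in the neutrino sector. It also shares the tension with the
solar angle, so a better fit requires at least three twists.

\medskip
Before adding twists, we explain why the mixing is so rigid and how it
escapes the classification of Ref.~\cite{FG}. Choose the $v_i$
orthonormal, and let $W_i$ be the subspace of bulk fields spanned by
$Ev_i$ and $JEv_i$. The relations
\begin{equation}
  (Ev_i)^{\rm t}Ev_j=(JEv_i)^{\rm t}JEv_j=d\,\delta_{ij}, \qquad
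  (Ev_i)^{\rm t}JEv_j=\lambda_i\,\delta_{ij}
\end{equation}
show that the three subspaces are mutually orthogonal. Each is
invariant under $J$. The orthogonal projector $P_i$ on $W_i$ therefore
obeys
\begin{equation}
  P_iJ=JP_i, \qquad P_iE=E\,v_iv_i^{\rm t}, \qquad
  P_i\,EE^{\rm t}=EE^{\rm t}P_i,
  \label{P}
\end{equation}
where the last equation holds because
$P_iEE^{\rm t}=Ev_iv_i^{\rm t}E^{\rm t}$ is symmetric. Now consider the
three commuting reflections
\begin{equation}
  S_i:\qquad l\to(1-2v_iv_i^{\rm t})\,l, \qquad \Psi\to(1-2P_i)\,\Psi.
\end{equation}
By the first equation of (\ref{P}), they preserve the boundary
conditions. By Schur's lemma, the flavor structure of a
$G\times S_d$ invariant bilinear is the identity between two $l$'s, $E$
between $l$ and $\Psi$, and a combination of the identity and
$EE^{\rm t}$ between two $\Psi$'s. By (\ref{P}), all of these are
invariant under $S_i$. Hence the neutrino sector has an exact
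accidental symmetry $Z_2^3$. The full mass matrix splits into blocks,
and the $i$-th block contains only one active neutrino, $v_i\cdot\nu$.
Every eigenstate of that block, light or heavy, couples to the charged
leptons in the ratio $V_{ei}:V_{\mu i}:V_{\tau i}$.

This proof uses neither the seesaw approximation nor the explicit
wavefunctions. It holds for complex couplings, for a warp factor or a
kink mass common to all copies, and in the presence of invariant wall
kinetic terms or a Weinberg operator. Gauge, Higgs and neutrino Yukawa
interactions also respect $S_i$, so their loops leave the columns of
$V$ intact. The point is that the reflections $1-2v_iv_i^{\rm t}$ need
not belong to $G$, nor generate a finite group together with $G_e$.
The decomposition used here is Jordan's lemma on two projections, and
is akin to the reduction of a wave equation on an equilateral graph to
its adjacency matrix~\cite{Jordan}. Linear combinations of group
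elements with a continuous coefficient have been applied to lepton
mixing in Ref.~\cite{Rong}. In (\ref{N}) the coefficients are integers
fixed by the geometry.

\medskip
With three or more twists the axes need not be coplanar, and the
restriction found above disappears. Take $G=A_5$, with the charged
leptons $e,\mu,\tau$ along the three coordinate axes, which are 2-fold
axes in (\ref{axes}). We use three segments and two circles ($d=7$).
The parities are
\begin{gather}
  Z_1=\tfrac12u_1u_1^{\rm t}-1, \qquad
  Z_2=1-\tfrac12u_2u_2^{\rm t}, \qquad
  Z_3=\tfrac12u_3u_3^{\rm t}-1, \\[1mm]
  u_1=(-1,\phi^{-1},\phi), \qquad u_2=(\phi,1,-\phi^{-1}), \qquad
  u_3=(-\phi^{-1},\phi,1). \nonumber
\end{gather}
The $u_k$ are 2-fold axes of length 2, so that $Z_1$, $-Z_2$ and $Z_3$
are $\pi$ rotations in $A_5$. On the first circle, $g_1$ is the cyclic
permutation of the generations. On the second, $-g_2$ is the rotation
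by $4\pi/5$ about the 5-fold axis $s=(\phi,0,-1)$, which gives
$g_2+g_2^{\rm t}=\phi-ss^{\rm t}$. Adding the segments and the two
circles in this order, we obtain
\begin{eqnarray}
  N &=&
  \begin{pmatrix}
    -\phi & -\phi & -\phi^{-1} \\ -\phi & 0 & \phi \\
    -\phi^{-1} & \phi & \phi^{-1}
  \end{pmatrix}
  +\begin{pmatrix} 0&1&1 \\ 1&0&1 \\ 1&1&0 \end{pmatrix}
  +\begin{pmatrix} -1&0&\phi \\ 0&\phi&0 \\ \phi&0&\phi^{-1} \end{pmatrix}
  \nonumber \\[2mm]
  &=&
  \begin{pmatrix}
    -\phi^2 & -\phi^{-1} & 2 \\ -\phi^{-1} & \phi & \phi^2 \\
    2 & \phi^2 & 2\phi^{-1}
  \end{pmatrix}.
  \label{N5}
\end{eqnarray}
Its characteristic polynomial and eigenvalues are
\begin{gather}
  \chi(\lambda)=\lambda^3-(\sqrt5-2)\lambda^2-(10+3\sqrt5)\lambda
  +3(\sqrt5-2), \\[1mm]
  (\lambda_1,\lambda_2,\lambda_3)=(-3.99287,\;0.04237,\;4.18657).
\end{gather}
The squared components of the eigenvectors are
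$|V_{\alpha i}|^2=q_\alpha(\lambda_i)/\chi'(\lambda_i)$, where
$q_\alpha$ are the principal minors of $\lambda-N$:
\begin{gather}
  q_e=(\lambda-\phi)(\lambda-2\phi^{-1})-\phi^4, \qquad
  q_\mu=(\lambda+\phi^2)(\lambda-2\phi^{-1})-4, \nonumber \\
  q_\tau=(\lambda+\phi^2)(\lambda-\phi)-\phi^{-2}.
\end{gather}
With $\chi'(\lambda_i)=(33.006,\,-16.723,\,33.897)$, they give
\begin{equation}
  |V|^2 \;=\;
  \begin{pmatrix}
    0.68124 & 0.29739 & 0.02137 \\[1mm]
    0.09662 & 0.42910 & 0.47429 \\[1mm]
    0.22214 & 0.27351 & 0.50435
  \end{pmatrix}.
  \label{V5}
\end{equation}
The three angles are read off from the first row and the third column.
Since $V$ is real, $|V_{\mu1}|=|s_{12}c_{23}\pm c_{12}s_{23}s_{13}|
=0.3957\pm0.0849$ for $\delta=0$ and $\pi$, respectively, and the value
$0.3108$ in (\ref{V5}) selects $\delta=\pi$. The comparison with the
NuFit 7.0 results for normal ordering, including the tabulated
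atmospheric data~\cite{NuFit}, is
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c}
 & five twists & global fit & pull \\ \hline
$\sin^2\theta_{12}$ & $0.3039$ & $0.3038^{+0.0054}_{-0.0056}$ & $0.0$ \\
$\sin^2\theta_{13}$ & $0.02137$ & $0.02237^{+0.00052}_{-0.00060}$ & $-1.7$ \\
$\sin^2\theta_{23}$ & $0.4846$ & $0.480^{+0.025}_{-0.015}$ & $+0.2$ \\
$\delta$ & $180^\circ$ & $\big(211^{+27}_{-39}\big)^\circ$ & $-0.8$
\end{tabular}
\end{center}
Here the pull is the deviation divided by the error on the
corresponding side, with correlations ignored. The squared pulls add up
to $3.4$ for four observables. All four values are also inside the
$2\sigma$ ranges of the independent fit~\cite{Bari}. In contrast to a
recent $A_5$ proposal in which a rotation angle is fixed by a separate
postulate~\cite{AD}, they follow from the Lagrangian (\ref{L}) and the
boundary conditions.

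In general the masses, their ordering and the Majorana phases are free
by (\ref{mi}), and we have labeled the columns to match the data. A
more restrictive case is the limit $\mu\to\infty$ with $\mu+d\mu'$
fixed, in which all the $\psi_k$ join continuously on the wall.
Expanding (\ref{mi}), one finds
\begin{equation}
  \frac{p^2}{m_i} \;=\; \frac{\mu+d\mu'}{d}
  +\frac{2\,(d\cosh2x-\lambda_i)}{d^2\sinh2x}
  \;\propto\; c'-\lambda_i .
\end{equation}
For real couplings, the whole light neutrino sector then depends on two
numbers, $c'$ and the overall scale. The splittings
$\Delta m^2_{21}=7.465\times10^{-5}\,\text{eV}^2$ and
$\Delta m^2_{31}=2.509\times10^{-3}\,\text{eV}^2$~\cite{Bari} are
reproduced, for example, by $c'=5.27$. This gives
$(m_1,m_2,m_3)=(5.9,\,10.5,\,50.4)\,\text{meV}$ and
$|\langle m_{ee}\rangle|=8.2\,\text{meV}$.

The five twists were selected by comparison with the data. There are
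many such discrete choices, so the agreement is not by itself
statistical evidence for this one. Nor have we shown that five is the
smallest number that works. What is established is that a finite group
can give a realistic mixing matrix through boundary conditions, and
that no coupling in (\ref{L}) can move it afterwards. The model would
be excluded by CP violation in oscillations, by $\theta_{23}>45^\circ$,
or by a more precise $\theta_{13}$ at the present central value. The
two patterns (\ref{two}) and (\ref{V5}) differ both in $\theta_{12}$
and in $\delta$, and can be separated by JUNO and by the long-baseline
experiments.

\medskip
The charged-lepton basis used in (\ref{N5}) can be obtained from
twisting as well, by the alignment method of Ref.~\cite{KOY}. Let the
right-handed charged leptons $\alpha_R$ ($\alpha=e,\mu,\tau$) be flavor
singlets, and introduce three real triplet scalars $\Phi_\alpha$ in the
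bulk. Each pair $(\Phi_\alpha,\alpha_R)$ is odd under its own $Z_2$. The
parity of $\Phi_\alpha$ is trivial at $x^5=0$, and at $x^5=\pi R$ it is
the $\pi$ rotation about the $\alpha$-th coordinate axis. Only the
component along that axis has a zero mode, and we assume that it
condenses. The three $\pi$ rotations, combined with the appropriate
$Z_2$ signs, preserve both these boundary conditions and the
expectation values. The wall operators
$(\overline l\cdot\Phi_\alpha)H\alpha_R/\Lambda$ therefore give a
diagonal ${\cal M}_e$, with the hierarchy carried by
$\langle\Phi_\alpha\rangle$. This sector does not respect the
reflections $S_i$. However, the scalars enter neutrino operators only
in pairs, so the corrections to ${\cal M}_l$ are expected to be of
relative order $\langle\Phi_\tau\rangle^2/\Lambda^2\sim10^{-4}$ for
couplings of order one. The standard-model running induced by the tau
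Yukawa coupling is smaller still. For a hierarchical spectrum, both
effects are well below the experimental errors.

\medskip
In conclusion, when several identical multiplets of right-handed
neutrinos are twisted in an extra dimension, the neutrino mixing is
determined by the sum of the twist matrices and is protected by an
accidental $Z_2^3$ symmetry. Two twists lead to a unique pattern, with
a realistic reactor angle but a solar angle disfavored by JUNO. Five
twists in $A_5$ fix all four oscillation mixing parameters at values
consistent with the present data. The smallest set of twists with this
property, and the application to quarks, remain open.

\begin{thebibliography}{99}
\bibitem{HWY}
N.~Haba, A.~Watanabe and K.~Yoshioka, Phys.\ Rev.\ Lett.\ {\bf 97}
(2006) 041601 [hep-ph/0603116].
\bibitem{SS}
J.~Scherk and J.~H.~Schwarz, Phys.\ Lett.\ B {\bf 82} (1979) 60;
Nucl.\ Phys.\ B {\bf 153} (1979) 61.
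\bibitem{HPS}
P.~F.~Harrison, D.~H.~Perkins and W.~G.~Scott, Phys.\ Lett.\ B
{\bf 530} (2002) 167.
\bibitem{JUNO}
JUNO Collaboration, arXiv:2609.37895.
\bibitem{ISTW}
H.~Ishimori, Y.~Shimizu, M.~Tanimoto and A.~Watanabe, arXiv:1010.3805.
\bibitem{FG}
R.~M.~Fonseca and W.~Grimus, JHEP {\bf 09} (2014) 033
[arXiv:1405.3678].
\bibitem{Krishnan}
R.~Krishnan, arXiv:1912.02451.
\bibitem{Barger}
V.~Barger, arXiv:2608.08394.
\bibitem{NuFit}
I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler,
J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390.
\bibitem{throat}
G.~Cacciapaglia, C.~Cs\'aki, C.~Grojean and J.~Terning, hep-ph/0604218;
F.~Nortier, arXiv:2001.07102.
\bibitem{WY}
A.~Watanabe and K.~Yoshioka, arXiv:1007.1527.
\bibitem{HS}
P.~F.~Harrison and W.~G.~Scott, Phys.\ Lett.\ B {\bf 547} (2002) 219.
\bibitem{Bari}
F.~Capozzi, E.~Lisi, F.~Marcone and A.~Marrone, arXiv:2612.34662.
\bibitem{AR}
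C.~H.~Albright and W.~Rodejohann, Eur.\ Phys.\ J.\ C {\bf 62} (2009)
599.
\bibitem{Jordan}
C.~Jordan, Bull.\ Soc.\ Math.\ France {\bf 3} (1875) 103;
J.~von Below, Linear Algebra Appl.\ {\bf 71} (1985) 309.
\bibitem{Rong}
S.-J.~Rong, arXiv:1906.09157.
\bibitem{AD}
E.~Arrieta-Diaz, arXiv:2609.31406.
\bibitem{KOY}
T.~Kobayashi, Y.~Omura and K.~Yoshioka, arXiv:0809.3064.
\end{thebibliography}

\end{document}
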